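\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathrm D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mob}{\mathbf m}
\newcommand{\nml}{\mathbf n}
\newcommand{\W}{\mathbf W}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbf I}
\newcommand{\NN}{\mathbf N}
\newcommand{\SG}{\mathbf S}
\newcommand{\Hn}{H^2_{\nml}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title[Minimizing movements with nonlinear mobility]
{A direct proof of convergence of minimizing movements for Cahn-Hilliard and
thin film equations with nonlinear mobility}
\author{Claude}
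\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lisini, Matthes and Savar\'e proved that minimizing movements in a weighted
Wasserstein metric converge to weak solutions of Cahn-Hilliard and thin film
equations with concave mobility. We give a short proof that tests each
minimizer against one explicit competitor, built from the linear heat
semigroup. No entropy functional, evolution variational inequality or auxiliary
nonlinear equation is needed. The proof also covers non-Lipschitz mobilities
without changing the metric, and it requires no upper bound on the growth of
the pressure.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\Omega\subset\R^d$ be a smooth, bounded, convex domain with outer normal
$\nml$, and let $M\in(0,\infty]$. We look for solutions $0\le u\le M$ of
\begin{align}
  &\partial_tu=-\dv\big(\mob(u)\D(\Delta u-G'(u))\big)
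     &&\text{in }(0,\infty)\times\Omega,\label{eq.pde}\\
  &\nml\cdot\D u=\nml\cdot\big(\mob(u)\D(\Delta u-G'(u))\big)=0
     &&\text{on }(0,\infty)\times\partial\Omega,\label{eq.bc}\\
  &u(0)=u_0&&\text{in }\Omega.\label{eq.ic}
\end{align}
In terms of a \emph{pressure} $P$ with $P'=\mob G''$, the equation reads
$\partial_tu=-\dv(\mob(u)\D\Delta u)+\Delta P(u)$.

The classical existence proofs \cite{BF,EG} regularize the degenerate mobility
$\mob$. For concave $\mob$, Lisini, Matthes and Savar\'e \cite{LMS} instead
treated \eqref{eq.pde} as the gradient flow of
\[
  \E[u]=\frac12\int_\Omega|\D u|^2\dd x+\int_\Omega G(u)\dd x
\]
for the weighted transport distance $\W$ of \cite{DNS,CLSS,LM}, and proved that
the minimizing movement scheme \cite{JKO,AGS} converges to a weak solution.

The difficulty is to identify the limit, because for nonlinear $\mob$ there are
no transport maps with which to vary a minimizer. In \cite{LMS} the minimizer
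is varied along a viscous conservation law, by means of the flow interchange
lemma of \cite{MMS}. This calls for an evolution variational inequality, which
is proved by Eulerian calculus on smooth approximate geodesics in enlarged
domains. It also calls for bounds on $\mob'$ and $\mob\mob''$, so that other
mobilities are reached only by a second approximation. Later extensions of the
theorem, for instance to systems \cite{MZ}, to non-convex domains \cite{Mur}
and to viscoelastic phase separation \cite{GHL}, likewise obtain the weak
formulation by flow interchange. The purpose of this note is to replace that
chain of arguments by the expansion of a square.

\subsection{Hypotheses}
We fix a mean value $z_0\in(0,M)$ and work in
\[
  X=\Big\{u\in L^1(\Omega):\ 0\le u\le M,\ \int_\Omega u\dd x=z_0|\Omega|\Big\},
\]
with $\E[u]=+\infty$ if $u\notin H^1(\Omega)$. On the mobility we assume
\begin{equation}\label{hyp.M}\tag{M}
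\begin{gathered}
  \mob\in C^\infty(0,M)\text{ is positive and concave},\qquad
  \mob(z)=O(\sqrt z)\text{ as }z\downarrow0,\\
  \mob(z)=O(\sqrt{M-z})\text{ as }z\uparrow M\quad\text{if }M<\infty,
\end{gathered}
\end{equation}
and on the free energy $G\in C^2(0,M)$ we assume
\begin{equation}\label{hyp.G}\tag{G}
  \mob G''\ge-C(1+\mob),\qquad
  P\text{ has a finite limit at $0$, and at $M$ if }M<\infty.
\end{equation}

\subsection{The minimizing movement scheme and its convergence}
For a step size $\tau>0$, put $u^0_\tau=u_0$ and choose successively
\begin{equation}\label{eq.mm}
  u^n_\tau\in\operatorname*{argmin}_{v\in X}
  \Big(\frac1{2\tau}\W(u^{n-1}_\tau,v)^2+\E[v]\Big).
\end{equation}
Let $\bar u_\tau(t)=u^n_\tau$ for $(n-1)\tau<t\le n\tau$. We write $\Hn$ for the
space of all $u\in H^2(\Omega)$ with $\nml\cdot\D u=0$ on $\partial\Omega$.

\begin{theorem}\label{thm.main}
Assume \eqref{hyp.M} and \eqref{hyp.G}, and let $u_0\in X$ with
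$\E[u_0]<\infty$. Then \eqref{eq.mm} is solvable for every $\tau>0$. For any
choice of minimizers, every sequence $\tau\downarrow0$ has a subsequence along
which the following holds, for some $u:[0,\infty)\to X$ with $u(0)=u_0$.
\begin{enumerate}[(a)]
\item $u\in L^3_\loc([0,\infty);\Hn)\cap C^0_w([0,\infty);H^1(\Omega))
  \cap{\rm AC}^2_\loc([0,\infty);X)$.
\item $\bar u_\tau(t)\to u(t)$ strongly in $L^2(\Omega)$ and weakly in
  $H^1(\Omega)$ for every $t\ge0$. For every $T>0$, $\bar u_\tau\to u$ strongly
  in $L^2(0,T;H^1(\Omega))$ and weakly in $L^2(0,T;H^2(\Omega))$.
\item $\E[\bar u_\tau(\cdot)]$ converges pointwise to a non-increasing function
  $\varphi$. One has $\E[u(t)]\le\varphi(t)\le\E[u_0]$ for every $t$, and
  $\varphi(t)=\E[u(t)]$ for a.e.\ $t$.
\item $\mob(u)\in L^2_\loc([0,\infty);H^1(\Omega))$,
  $P(u)\in L^2_\loc([0,\infty);L^1(\Omega))$, and
  \begin{equation}\label{eq.weak}
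    \int_0^\infty\!\!\int_\Omega u\,\partial_t\zeta\dd x\dd t
    =\int_0^\infty\!\!\int_\Omega\Big(\Delta u\,\dv\big(\mob(u)\D\zeta\big)
      -P(u)\Delta\zeta\Big)\dd x\dd t
  \end{equation}
  for all $\zeta\in C^\infty_c((0,\infty)\times\overline\Omega)$ with
  $\nml\cdot\D\zeta=0$ on $\partial\Omega$.
\end{enumerate}
\end{theorem}

Here $C^0_w$ stands for weak continuity, and $u\in{\rm AC}^2_\loc$ means that
$\W(u(t_1),u(t_2))\le\int_{t_1}^{t_2}g\dd t$ for some
$g\in L^2_\loc([0,\infty))$ and all $t_1\le t_2$.

\begin{remark}
Theorem \ref{thm.main} contains both main theorems of \cite{LMS}.
\begin{itemize}
\item Theorem 1 there requires $\mob'$ and $\mob\mob''$ to be bounded, with
  $\mob$ vanishing at the finite endpoints. This implies \eqref{hyp.M}.
\item Theorem 2 there requires $\sqrt z\,\mob'(z)\to0$ at $0$, and the analogue
  at $M$. By integration this also implies \eqref{hyp.M}. The solution in that
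  theorem is a limit of solutions for approximate mobilities. Here it is a
  limit of the scheme \eqref{eq.mm} itself.
\item For $M=\infty$, both theorems assume $P(z)=o(z^q+|G(z)|)$ at infinity for
  a suitable $q$. We do not need this condition.
\end{itemize}
\end{remark}

Examples are the Cahn-Hilliard equation with $\mob(z)=z(1-z)$ and a polynomial
or logarithmic free energy, and the thin film equation
$\partial_tu=-\dv(u^\alpha\D\Delta u)+\kappa\Delta u^\beta$ with
$\frac12\le\alpha\le1$. In the latter, any $\beta>0$ is allowed if
$\kappa\ge0$, and $1\le\beta\le1+\alpha$ if $\kappa<0$.

\subsection{Key ideas of the proof}
The square of $\W$ is the least value of $\iint|j|^2/\mob(r)$ among solutions of
$\partial_sr+\dv j=0$, $s\in[0,1]$, with given endpoints. Let $\xi$ be a vector
field tangent to $\partial\Omega$, and let $f$ be a compactly supported
truncation of $\mob$. The substitution
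\begin{equation}\label{eq.idea}
  \tilde r=r-\eps\dv\big(sf(r)\xi\big),\qquad
  \tilde\jmath=j+\eps\,\partial_s\big(sf(r)\xi\big)
\end{equation}
preserves the continuity equation and the starting point. Expanding
$|\tilde\jmath|^2/\mob(r)$ produces the cross term $2\eps\,j\cdot\xi$ wherever
$f=\mob$, and for $\xi=\D V$ the integral of $j\cdot\xi$ is
$\int V(r_1-r_0)$. This is the time difference in the weak formulation.

The other terms contain $\D r$ and $\partial_sr$, which are not controlled
along a geodesic. We therefore first apply the heat semigroup to the whole
geodesic for a time $h$. This does not increase the action and moves the
endpoints by $O(h^{3/4})$. Afterwards a derivative costs at most a factor
$h^{-3/5}$. A step of the scheme has length of order $\tau$, so all errors are
negligible if $h^{3/4}\ll\tau\ll h^{3/5}$. We take $h=\tau^{3/2}$.

Several ingredients have precedents. Matthes and Pazukhina \cite{MP} derive an
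Euler-Lagrange equation in the direction $\partial_x(\mob(r)\xi)$, as in
\eqref{eq.idea}, for a weighted energy dissipation functional on the circle
with a regularized action. That smoothing decreases the action is known from
\cite{DNS,CLSS}, and our proof of this is a form of Kuwada's duality
\cite{Kuw}. Gau, Hopf and Liero \cite{GHL} bound the $H^2$ norm and the flux by
the metric slope in order to prove an energy-dissipation inequality.
Proposition \ref{prp.H2} and Step 1 of Proposition \ref{prp.large} are
estimates of that kind, and the former lets us dispense with the entropy. What
we add is the observation that \eqref{eq.idea}, applied to the smoothed
geodesic, already identifies the limit equation, together with the bound on
large densities in Proposition \ref{prp.large}.

\medskip
Section \ref{sct.prelim} fixes notation. Section \ref{sct.apriori} contains the
estimates for one step of the scheme, and Section \ref{sct.proof} proves
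Theorem \ref{thm.main}. The Appendix proves two known lemmas. Beyond textbook
analysis, we quote only the basic properties of $\W$ listed in
\S\ref{ss.dist} and those of the heat kernel listed in \S\ref{ss.heat}.

\section{Preliminaries}\label{sct.prelim}

\subsection{Notation}
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. Constants $C$ depend only on
$\Omega$, $z_0$, $\mob$, $G$ and $\E[u_0]$. Put $\ell(z)=\min\{z,M-z\}$ and
$e(z)=\min\{\ell(z),1\}$. Hypothesis \eqref{hyp.M} gives
\begin{equation}\label{eq.mob}
  e\le C\mob,\qquad \mob\le C(\sqrt\ell+\ell),\qquad|\mob'|\le\mob/\ell.
\end{equation}
For $k\in\N$ choose $\chi_k\in C^\infty_c(0,M)$ with $0\le\chi_k\le1$ and
$|\chi_k'|\le C/\ell$, such that $\chi_k=1$ where $1/k\le\ell\le k$. Then
\begin{equation}\label{eq.fk}
  f_k:=\chi_k\mob\quad\text{satisfies}\quad|f_k'|^2\le C(\mob/\ell)^2\le C/e.
\end{equation}
Integrands with a factor $\D u$, or a factor $f(u)$ with $f\in C_c(0,M)$, are
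taken to be zero where $u\in\{0,M\}$.

\subsection{The weighted transport distance}\label{ss.dist}
A non-negative measure $\rho$ on $\overline\Omega$ is \emph{admissible} if it
has mass $z_0|\Omega|$ and, in case $M<\infty$, a density bounded by $M$. If
$\rho=\rho^a\dd x+\rho^\perp$ is its Lebesgue decomposition, we set
$\mob(\rho)=\mob(\rho^a)\dd x+\mob_\infty\rho^\perp$. The second term occurs only
for $M=\infty$, and then $\mob_\infty=\lim_{z\to\infty}\mob(z)/z$. The mass of
$\mob(\rho)$ is at most $C$.

A \emph{path} is a weakly continuous curve $(\rho_s)_{0\le s\le1}$ of
admissible measures, together with a Borel velocity field $b$ of finite
\emph{action} $\int_0^1\!\int|b|^2\dd\mob(\rho_s)\dd s$, such that
\begin{equation}\label{eq.ce}
  \int_0^1\Big(\int\partial_s\phi\dd\rho_s
   +\int b\cdot\D\phi\dd\mob(\rho_s)\Big)\dd s=0
  \qquad\text{for all }\phi\in C^\infty_c((0,1)\times\overline\Omega).
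\end{equation}
By definition, $\W(v,u)^2$ is the infimum of the action over all paths from $v$
to $u$. We use three basic facts from \cite{DNS,CLSS,LM}: $\W$ is a distance
with values in $[0,\infty]$; it is sequentially lower semicontinuous under weak
convergence of both arguments; and the infimum is attained when it is finite.
By \eqref{eq.ce} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq.dual}
  \Big|\int_\Omega V(u-v)\dd x\Big|\le C\|\D V\|_\infty\W(v,u)
  \qquad\text{for }V\in C^\infty(\overline\Omega).
\end{equation}
If a path consists of densities $r_s$ with values in $(0,M)$, we describe it by
its \emph{flux} $j=\mob(r)b$. Its action is then the square of the Hilbert norm
\[
  \|j\|_r:=\Big(\int_0^1\!\!\int_\Omega\frac{|j|^2}{\mob(r)}\dd x\dd s\Big)^{1/2}.
\]

\subsection{The energy functional}\label{ss.energy}
Since $\int_\Omega\Delta\zeta\dd x=0$ in \eqref{eq.weak}, we may assume
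$P(z_0)=0$. Define the convex function $H\ge0$ by $H''=(G'')^+$ and
$H(z_0)=H'(z_0)=0$. By \eqref{hyp.G}, $\mob|G''|=P'+2\mob(G'')^-$ is integrable
near the finite endpoints of $(0,M)$, and hence so is $\ell|G''|$. Taylor's
formula shows that $G$ and $H$ extend continuously to these endpoints. Moreover
\begin{equation}\label{eq.GH}
  0\le H''-G''\le C/e,\qquad|G(z)-H(z)|\le C(1+z^2).
\end{equation}
The inequality $\|u\|_2^2\le\delta\|\D u\|_2^2+C_\delta\|u\|_1^2$ now gives
$\E[u]\ge\frac14\|u\|_{H^1}^2-C$ on $X$. The functional $\int(G-H)(u)$ is
continuous in $L^2$, so by Rellich's theorem and Fatou's lemma $\E$ is
sequentially weakly lower semicontinuous in $H^1$. Therefore
\[
  X_0:=\{u\in X:\E[u]\le\E[u_0]\}
  \quad\text{is bounded and weakly compact in }H^1(\Omega).
\]

Finally, let $\Pi(z)=\big|\int_{z_0}^z\mob|G''|\big|$. Put $Q=(H')^+$ if
$M=\infty$, and $Q=0$ otherwise. Then
\begin{equation}\label{eq.growth}
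  |G(z)|+\Pi(z)\le C\big(1+z^2+zQ(z)\big).
\end{equation}
Indeed, the left side is bounded on bounded sets. If $M=\infty$ and $z\ge z_0$,
use $H(z)\le zH'(z)$, $|G''|\le H''+C$ and $\mob(z)\le Cz$.

\subsection{The heat semigroup}\label{ss.heat}
Let $\SG_t$ be the Neumann heat semigroup. It preserves constants. Its kernel
is smooth, symmetric and positive on $\overline\Omega\times\overline\Omega$,
and is at most $Ct^{-d/2}$ for $t\le1$; see \cite{Dav}. Thus $\SG_t$ maps
admissible measures to smooth elements of $X$ with values in a compact subset
of $(0,M)$. For $u\in H^1(\Omega)$, the spectral theorem shows that
$\SG_tu\to u$ in $H^1$ as $t\downarrow0$, and that
\[
  \|\D\SG_hu\|_2^2+2\int_0^h\|\Delta\SG_tu\|_2^2\dd t=\|\D u\|_2^2.
\]
It also shows that $t\mapsto\|\Delta\SG_tu\|_2$ is non-increasing, and bounded
if and only if $u\in\Hn$. In that case $\SG_tu\to u$ in $H^2$.

Convexity of $\Omega$ enters only through the next two lemmas, whose proofs are
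in the Appendix. The first contains the Lions-Villani inequality \cite{LV}.

\begin{lemma}\label{lem.LV}
If $u\in X\cap\Hn$, then $\|\D^2u\|_2\le\|\Delta u\|_2$ and
$\big\||\D u|^2/\ell(u)\big\|_2\le6\|\Delta u\|_2$. In particular
\begin{equation}\label{eq.fisher}
  \I[u]:=\int_\Omega\frac{|\D u|^2}{e(u)}\dd x\le\|\D u\|_2^2+C\|\Delta u\|_2.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem.grad}
Let $0<h\le1$. Every $\phi\in C^\infty(\overline\Omega)$ satisfies
\begin{equation}\label{eq.grad}
  |\D\SG_h\phi|^2\le\SG_h(|\D\phi|^2),\qquad
  |\D\SG_h\phi|^2\le h^{-1}\SG_h(\phi^2).
\end{equation}
For every compact $K\subset(0,M)$ there is $C_K$ such that all admissible
$\rho$ satisfy
\begin{equation}\label{eq.hamilton}
  |\D\SG_h\rho|\le C_Kh^{-3/5}\qquad\text{on }\{\SG_h\rho\in K\}.
\end{equation}
\end{lemma}

\section{A priori estimates}\label{sct.apriori}

\subsection{Semi-discrete approximation}
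Since $X_0$ is weakly compact and $\E$ and $\W$ are lower semicontinuous,
\eqref{eq.mm} has a solution at each step, and every solution lies in $X_0$.
Put $\sigma_n=\W(u^{n-1}_\tau,u^n_\tau)/\tau$. The competitor $u^{n-1}_\tau$
gives
\begin{equation}\label{eq.energy}
  \E[u^n_\tau]+\frac\tau2\sigma_n^2\le\E[u^{n-1}_\tau],
  \qquad\text{hence}\qquad\tau\sum_{n\ge1}\sigma_n^2\le C.
\end{equation}
For any $w\in X$, minimality and the triangle inequality give
\begin{equation}\label{eq.slope}
  \E[u^n_\tau]-\E[w]\le\sigma_n\W(u^n_\tau,w)+\frac1{2\tau}\W(u^n_\tau,w)^2.
\end{equation}
From now on $\tau\le1$ and $n\ge1$.

\subsection{$H^2$-regularity}
\begin{proposition}\label{prp.H2}
We have $u^n_\tau\in\Hn$ and $\|\Delta u^n_\tau\|_2^3\le C(1+\sigma_n^2)$.
\end{proposition}

The reason is that the heat flow lowers the energy at a rate of about
$\|\Delta u\|_2^2$, while its speed is only of order $\|\Delta u\|_2^{1/2}$.

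\begin{lemma}\label{lem.heat}
Let $u\in X_0$, $0<h\le1$ and
$a_h=\big(\frac1h\int_0^h\|\Delta\SG_tu\|_2^2\dd t\big)^{1/2}$. Then
\begin{align}
  \E[\SG_hu]-\E[u]&\le-ha_h^2+Ch(1+a_h)\le Ch,\label{eq.heatE}\\
  \W(u,\SG_hu)&\le Ch(1+a_h)^{1/2}\le Ch^{3/4}.\label{eq.heatW}
\end{align}
\end{lemma}

\begin{proof}
Write $v_t=\SG_tu$. By \eqref{eq.fisher},
$\int_0^h\I[v_t]\dd t\le Ch(1+a_h)$. For $t>0$,
\[
  \frac{\mathrm d}{\mathrm dt}\E[v_t]
  =-\|\Delta v_t\|_2^2-\int_\Omega G''(v_t)|\D v_t|^2\dd x
  \le-\|\Delta v_t\|_2^2+C\,\I[v_t].
\]
Also $\limsup_{t\downarrow0}\E[v_t]\le\E[u]$, because $v_t\to u$ in $H^1$ and
$\int H(v_t)\le\int H(u)$ by Jensen's inequality. Integration gives
\eqref{eq.heatE}. The path $s\mapsto v_{sh}$ has flux $-h\D v_{sh}$, so its
action is at most $Ch\int_0^h\I[v_t]\dd t$. Together with $ha_h^2\le C$, this
gives \eqref{eq.heatW}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp.H2}]
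Insert $w=\SG_hu^n_\tau$ with $h\le\tau$ in \eqref{eq.slope} and divide by $h$.
By Lemma \ref{lem.heat},
\[
  a_h^2\le C(1+a_h)+C\sigma_n(1+a_h)^{1/2}.
\]
Hence $a_h^3\le C(1+\sigma_n^2)$, and we let $h\downarrow0$.
\end{proof}

\subsection{An explicit competitor}
We first smooth a geodesic and then apply \eqref{eq.idea} to it.

\begin{lemma}\label{lem.smooth}
Let $v,u\in X$ with $W:=\W(v,u)<\infty$, let $(\rho,b)$ be an optimal path from
$v$ to $u$, and let $0<h\le1$. Then $r_s:=\SG_h\rho_s$ is a path from $\SG_hv$
to $\SG_hu$ with a flux $j$ such that
\begin{equation}\label{eq.smooth}
  \|j\|_r\le W,\qquad\|\partial_sr\|_r\le h^{-1/2}W.
\end{equation}
\end{lemma}

\begin{proof}
The functions $r$ and $\D r$ are continuous on $[0,1]\times\overline\Omega$, and
$0<r<M$ there. If $\mob(z)\le c_0+c_1z$ on $(0,M)$, then
$\mob(\rho_s)\le c_0\dd x+c_1\rho_s$, and so
$\SG_h\mob(\rho_s)\le c_0+c_1r_s$. Since $\mob$ is the infimum of such affine
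functions, $\SG_h\mob(\rho_s)\le\mob(r_s)$.

For $\phi\in C^\infty_c((0,1)\times\overline\Omega)$, test \eqref{eq.ce} with
$\SG_h\phi$:
\[
  L(\phi):=-\int_0^1\!\!\int_\Omega r\,\partial_s\phi\dd x\dd s
  =\int_0^1\!\!\int b\cdot\D\SG_h\phi\dd\mob(\rho_s)\dd s.
\]
Let $\psi$ be either $|\D\phi|^2$ or $\phi^2/h$. By \eqref{eq.grad} and the
symmetry of $\SG_h$,
\[
  L(\phi)^2\le W^2\int_0^1\!\!\int\SG_h\psi\dd\mob(\rho_s)\dd s
  \le W^2\int_0^1\!\!\int_\Omega\psi\,\mob(r)\dd x\dd s.
\]
We apply the Riesz representation theorem. The first choice of $\psi$ gives
$L(\phi)=\iint j\cdot\D\phi$ with $\|j\|_r\le W$. The second shows that the
distribution $L=\partial_sr$ is a function with the stated bound.
\end{proof}

Fix $f\in C^\infty_c(0,M)$ and $\xi\in C^\infty(\overline\Omega;\R^d)$ with
$\nml\cdot\xi=0$ on $\partial\Omega$. Constants marked with $*$ may also depend
on $f$ and on an upper bound for $\|\xi\|_{C^2}$. For $u\in X\cap\Hn$ put
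\begin{equation}\label{eq.N}
\begin{aligned}
  \NN_f[u,\xi]&:=\int_\Omega\big(G'(u)-\Delta u\big)\dv\big(f(u)\xi\big)\dd x\\
  &\phantom{:}=\int_\Omega\Big(P_f(u)\dv\xi-\Delta u\,\dv\big(f(u)\xi\big)\Big)\dd x,
  \qquad P_f(z):=\int_{z_0}^zfG''.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.comp}
In the setting of Lemma \ref{lem.smooth}, assume $u\in X_0\cap\Hn$. There is
$\lambda_*\in(0,1]$ such that, for all $\eps\in\R$ with
$\lambda:=|\eps|h^{-3/5}\le\lambda_*$, the function
\[
  \tilde u:=\SG_hu-\eps\dv\big(f(\SG_hu)\xi\big)
\]
belongs to $X$ and satisfies
\begin{align}
  \W(\SG_hv,\tilde u)&\le(1+C_*\lambda)\,\|j+\eps f(r)\xi\|_r+C_*\lambda W,
    \label{eq.compW}\\
  \E[\tilde u]&\le\E[u]-\eps\NN_f[\SG_hu,\xi]+Ch
    +C_*\eps^2\big(1+\|\Delta u\|_2^2\big).\label{eq.compE}
\end{align}
\end{lemma}

\begin{proof}
Define $\tilde r$ and $\tilde\jmath$ by \eqref{eq.idea}, that is,
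\[
  \tilde r=r-\eps s\dv\big(f(r)\xi\big),\qquad
  \tilde\jmath=j+\eps f(r)\xi+\eps sf'(r)\,\partial_sr\,\xi.
\]
As $\xi$ is tangential, $\tilde r_s$ has the same mass as $r_s$, and integration
by parts in $x$ and $s$ gives
$\iint(\tilde r\,\partial_s\phi+\tilde\jmath\cdot\D\phi)=0$ for all $\phi$ as in
\eqref{eq.ce}. Let $K=\operatorname{supp}f$. Where $r\notin K$ we have
$\tilde r=r$. Where $r\in K$ we have $|\tilde r-r|\le C_*\lambda$ by
\eqref{eq.hamilton}. For small $\lambda_*$, both values then lie in a fixed
compact interval $K'\subset(0,M)$. Hence $\tilde r$ is a path in $X$ from
$\SG_hv$ to $\tilde u$, and $\mob(r)\le(1+C_*\lambda)\mob(\tilde r)$ everywhere.
Therefore
\[
  \W(\SG_hv,\tilde u)\le(1+C_*\lambda)\|\tilde\jmath\|_r
  \le(1+C_*\lambda)\big(\|j+\eps f(r)\xi\|_r+C_*|\eps|\,\|\partial_sr\|_r\big),
\]
and \eqref{eq.compW} follows from \eqref{eq.smooth}.

Next, $\eta:=\dv(f(r_1)\xi)$ and its gradient vanish where $r_1\notin K$, and
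\[
  |\eta|+|\D\eta|\le C_*\big(1+|\D r_1|^2/\ell(r_1)+|\D^2r_1|\big).
\]
By Lemma \ref{lem.LV}, $\|\eta\|_{H^1}\le C_*(1+\|\Delta u\|_2)$. Since $G''$ is
bounded on $K'$, Taylor's formula gives
$\E[r_1-\eps\eta]\le\E[r_1]-\eps\NN_f[r_1,\xi]+C_*\eps^2\|\eta\|_{H^1}^2$.
Together with \eqref{eq.heatE}, this is \eqref{eq.compE}.
\end{proof}

\subsection{Large densities}
The last estimate serves only to control $G(u)$ and $P(u)$ when $G$ grows fast.
It is trivial if $M<\infty$ or if $G''$ is bounded above at infinity, because
then $Q(z)\le Cz$. Step 2 of its proof is in the spirit of Bernis' weighted
inequalities \cite{Ber}.

\begin{proposition}\label{prp.large}
We have $\|Q(u^n_\tau)\|_2\le C(1+\sigma_n)$.
\end{proposition}

\begin{proof}
Let $M=\infty$, $u=u^n_\tau$ and $\Sigma=1+\sigma_n$. By Proposition
\ref{prp.H2} and Lemma \ref{lem.LV},
\begin{equation}\label{eq.Sigma}
  \|\Delta u\|_2+\I[u]+\big\|\D u/\sqrt u\big\|_4^2\le C\Sigma.
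\end{equation}

\emph{Step 1: the gradient of the chemical potential.}
Apply Lemma \ref{lem.comp} with $v=u$, so that $r=\SG_hu$ and $j=0$, and with
$h=|\eps|^{3/2}$. As $\eps\to0$ we have $\lambda\to0$, and
$\W(u,\SG_hu)=o(\eps)$ by \eqref{eq.heatW}. Insert $w=\tilde u$ in
\eqref{eq.slope}, divide by $|\eps|$, and let $\eps\to0$ from either side. This
gives
\[
  |\NN_f[u,\xi]|\le\sigma_n
  \Big(\int_\Omega\frac{f(u)^2|\xi|^2}{\mob(u)}\dd x\Big)^{1/2}.
\]
Let $\mu_0=G'(u)-\Delta u$ on $\{u>0\}$. By the Riesz theorem,
$f(u)\mu_0\in W^{1,1}(\Omega)$, with gradient $\mu_0\D f(u)+f(u)g_f$ for a field
$g_f$ satisfying $\int\mob(u)|g_f|^2\le\sigma_n^2$. If $f=1$ on an open interval
$U$, define $\D\mu_0:=\D(f(u)\mu_0)=g_f$ on $\{u\in U\}$. By locality of weak
gradients this defines $\D\mu_0$ consistently a.e.\ on $\{u>0\}$, and
$\int_{\{u>0\}}\mob(u)|\D\mu_0|^2\le\sigma_n^2$ by monotone convergence.

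On $\{u>0\}$ set $\mu=H'(u)-\Delta u$ and $\D\mu=\D\mu_0+(H''-G'')(u)\D u$, and
extend both by zero. By \eqref{eq.mob}, \eqref{eq.GH} and \eqref{eq.Sigma},
\begin{equation}\label{eq.Dmu}
  \int_\Omega e(u)|\D\mu|^2\dd x\le C\sigma_n^2+C\,\I[u]\le C\Sigma^2.
\end{equation}
Fix $R>0$ and put $p=\min\{\mu^+,R\}$. Let $\psi\in C^\infty_c(0,\infty)$ and
$\alpha>1$. The chain rule, applied to $f(u)\mu$ with $f=1$ near
$\operatorname{supp}\psi$, shows that $\psi(u)p^\alpha\in H^1(\Omega)$ and
\begin{equation}\label{eq.chain}
  \big|\D(\psi(u)p^\alpha)-\psi'(u)p^\alpha\D u\big|
  \le\alpha|\psi(u)|\,p^{\alpha-1}|\D\mu|.
\end{equation}

\emph{Step 2: the region where $u$ is bounded.}
Let $\theta$ be smooth and non-increasing, with $\theta=1$ on $[0,3z_0]$ and
$\theta=0$ on $[4z_0,\infty)$. Integrate by parts, using \eqref{eq.chain} with
$\psi=\chi_k\theta$, and let $k\to\infty$. The term containing $\theta'$ is
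non-positive. The term containing $\chi_k'$ tends to zero by dominated
convergence, since $|\chi_k'(u)||\D u|^2\le C|\D u|^2/u$. Thus
\[
  -\int_\Omega\theta(u)p^{5/3}\Delta u\dd x
  \le\frac53\int_\Omega\theta(u)p^{2/3}\cdot\sqrt u\,|\D\mu|\cdot
   \frac{|\D u|}{\sqrt u}\dd x.
\]
Where $\theta(u)p>0$ we have $p\le H'(4z_0)-\Delta u$. Put
$Y=\int\theta(u)p^{8/3}$. H\"older's inequality with exponents $4,2,4$, together
with \eqref{eq.Sigma} and \eqref{eq.Dmu}, gives
$Y\le CY^{5/8}+CY^{1/4}\Sigma^{3/2}$. Hence $Y\le C\Sigma^2$.

\emph{Step 3: the region where $u$ is large.}
Let $\vartheta$ be smooth and non-decreasing, with $\vartheta=0$ on $[0,2z_0]$
and $\vartheta=1$ on $[3z_0,\infty)$. Approximating $\vartheta$ by
$\chi_k\vartheta$, we see that \eqref{eq.chain} holds for $\psi=\vartheta$. Since
$u$ has mean $z_0$, the function $\vartheta(u)p^2$ vanishes on at least half of
$\Omega$. By the Poincar\'e inequality in $L^1$,
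\[
  Z:=\int_\Omega\vartheta(u)p^2\dd x
  \le C\int_\Omega\Big(\vartheta(u)p\,|\D\mu|+\vartheta'(u)p^2|\D u|\Big)\dd x
  \le CZ^{1/2}\Sigma+CY^{3/4}\Sigma^{1/2}.
\]
So $Z\le C\Sigma^2$, uniformly in $R$. Let $R\to\infty$ and use
$Q(u)\le C+\vartheta(u)\mu^++|\Delta u|$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sct.proof}

\subsection{Compactness and convergence of the energy}
Let $\bar\sigma_\tau=\sigma_n$ on $((n-1)\tau,n\tau]$. By \eqref{eq.energy} and
Helly's theorem, we can pass to a subsequence along which
$\bar\sigma_\tau\rightharpoonup g$ in $L^2(0,\infty)$ and
$\E[\bar u_\tau(t)]\to\varphi(t)$ for every $t$, with $\varphi$ non-increasing.
We may also assume that $\bar u_\tau(t)\in X_0$ converges weakly in $H^1$ for
every rational $t$. For $t_1\le t_2$,
\[
  \W(\bar u_\tau(t_1),\bar u_\tau(t_2))
  \le\int_{t_1}^{t_2+\tau}\bar\sigma_\tau\dd t\le C(t_2-t_1+\tau)^{1/2}.
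\]
By \eqref{eq.dual}, the weak convergence extends to all $t\ge0$, and the limit
$u:[0,\infty)\to X_0$ is weakly continuous in $H^1$. Lower semicontinuity gives
$\W(u(t_1),u(t_2))\le\int_{t_1}^{t_2}g\dd t$ and
$\E[u(t)]\le\varphi(t)\le\E[u_0]$.

By Rellich's theorem and dominated convergence, $\bar u_\tau\to u$ in
$L^2(\Omega)$ at every time and in $L^2(0,T;L^2(\Omega))$. By Proposition
\ref{prp.H2} and \eqref{eq.energy}, $\bar u_\tau$ is bounded in $L^3(0,T;\Hn)$.
Since $\|\D w\|_2^2\le\|w\|_2\|\Delta w\|_2$ on $\Hn$, statements (a) and (b)
follow.

By Fatou's lemma, $\underline\sigma(t):=\liminf_\tau\bar\sigma_\tau(t)$ belongs
to $L^2(0,\infty)$. Fix $t>0$ with $\underline\sigma(t)<\infty$, and take a
further subsequence along which $\bar\sigma_\tau(t)\to\underline\sigma(t)$ and
$\bar u_\tau(t)\to u(t)$ a.e. Along it, $\bar u_\tau(t)$ is bounded in $H^2$ and
so converges strongly in $H^1$. By Proposition \ref{prp.large},
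$Q(\bar u_\tau(t))$ is bounded in $L^2$, so $G(\bar u_\tau(t))$ is
equi-integrable by \eqref{eq.growth}. Vitali's theorem gives
$\varphi(t)=\E[u(t)]$, which completes (c). Fatou's lemma also gives
$\|Q(u(t))\|_2\le C(1+\underline\sigma(t))$, and therefore
\begin{equation}\label{eq.Pi}
  \Pi(u)\in L^2_\loc([0,\infty);L^1(\Omega)).
\end{equation}

\subsection{Weak formulation}
Statement (d) rests on the following approximate Euler-Lagrange equation.

\begin{proposition}\label{prp.EL}
Let $V\in C^\infty(\overline\Omega)$ with $\nml\cdot\D V=0$ on $\partial\Omega$
and $\|\D V\|_{C^2}\le1$. Let $k\in\N$ and $h=\tau^{3/2}$. If $\tau\le\tau_*$,
then
\begin{equation}\label{eq.EL}
  \Big|\int_\Omega V\,\SG_h(u^n_\tau-u^{n-1}_\tau)\dd x
   -\tau\NN_{f_k}[\SG_hu^n_\tau,\D V]\Big|
  \le\big(C_*\tau^{1/16}+Ck^{-1/4}\big)\,\tau(1+\sigma_n^2).
\end{equation}
Here $\tau_*>0$ and $C_*$ depend on $k$, but not on $V$ or $n$.
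\end{proposition}

\begin{proof}
Apply Lemmas \ref{lem.smooth} and \ref{lem.comp} with
\[
  v=u^{n-1}_\tau,\qquad u=u^n_\tau,\qquad f=f_k,\qquad\xi=\D V,\qquad
  \eps=\pm\tau^{17/16}.
\]
Then $W=\tau\sigma_n$, $\lambda\le\tau^{1/8}$ and $h^{3/4}=\tau^{9/8}$. Put
$\Sigma=1+\sigma_n$. Since $\|j+\eps f_k(r)\D V\|_r\le C_*\tau\Sigma$, the
triangle inequality, \eqref{eq.heatW} for $v$, and \eqref{eq.compW} give
\[
  \W(v,\tilde u)\le\|j+\eps f_k(r)\D V\|_r+C_*\tau^{9/8}\Sigma.
\]
We square this, using $\|j\|_r\le W$ and $\tau\cdot\tau^{9/8}=\eps^2$:
\[
  \W(v,\tilde u)^2\le W^2+2\eps J+C_*\eps^2\Sigma^2,\qquad
  J:=\int_0^1\!\!\int_\Omega\chi_k(r)\,j\cdot\D V\dd x\dd s.
\]
Now compare $u$ with $\tilde u$ in \eqref{eq.mm}. By \eqref{eq.compE},
Proposition \ref{prp.H2} and $\tau h\le\eps^2$,
\[
  0\le\tfrac12\big(\W(v,\tilde u)^2-W^2\big)+\tau\big(\E[\tilde u]-\E[u]\big)
  \le\eps\big(J-\tau\NN_{f_k}[\SG_hu,\D V]\big)+C_*\eps^2\Sigma^2.
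\]
Both signs of $\eps$ are allowed, so
\begin{equation}\label{eq.J}
  \big|J-\tau\NN_{f_k}[\SG_hu,\D V]\big|\le C_*\tau^{17/16}\Sigma^2.
\end{equation}

It remains to remove $\chi_k$ from $J$. The continuity equation gives
$\int V(r_1-r_0)=\iint j\cdot\D V$, whence
\[
  \Big|\int_\Omega V(r_1-r_0)\dd x-J\Big|^2
  \le W^2\int_0^1\!\!\int_\Omega(1-\chi_k(r))^2\,\mob(r)\dd x\dd s.
\]
By \eqref{eq.mob}, the integrand is at most $Ck^{-1/2}+C(r-k/2)^+$. Moreover
$(r_s-k/2)^+\le|r_s-r_1|+r_1^2/k$, where $\|r_1\|_2\le C$ and, by
\eqref{eq.smooth},
$\|r_s-r_1\|_1\le C\|\partial_sr\|_r\le C\tau^{1/4}\sigma_n$. So the right side
is at most $C\tau^2\Sigma^3(k^{-1/2}+\tau^{1/4})$. Together with \eqref{eq.J},
this proves \eqref{eq.EL}.
\end{proof}

\subsection{End of the proof}
Let $\zeta$ be as in (d), scaled so that $\|\D\zeta(t)\|_{C^2}\le1$ for all $t$,
and let $\zeta(t)=0$ for $t\ge T-1$. Put $v_\tau=\SG_h\bar u_\tau$ with
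$h=\tau^{3/2}$, and $\zeta_\tau(t)=\zeta((n-1)\tau)$ on $((n-1)\tau,n\tau]$. Use
\eqref{eq.EL} with $V=\zeta((n-1)\tau)$ and sum over $1\le n\le T/\tau$.
Summation by parts and \eqref{eq.energy} give
\[
  \Big|\int_0^T\!\!\int_\Omega v_\tau\,\partial_t\zeta\dd x\dd t
   +\int_0^T\NN_{f_k}[v_\tau,\D\zeta_\tau]\dd t\Big|
  \le(T+C)\big(C_*\tau^{1/16}+Ck^{-1/4}\big).
\]
The operators $\SG_h$ are uniformly bounded on $H^1$ and on $\Hn$, and tend
strongly to the identity. So, by (b), $v_\tau\to u$ strongly in $L^2(0,T;H^1)$
and weakly in $L^2(0,T;H^2)$. The functions $f_k$ and $P_{f_k}$ have bounded
continuous derivatives. Hence $f_k(v_\tau)\to f_k(u)$ and
$P_{f_k}(v_\tau)\to P_{f_k}(u)$ strongly in $L^2(0,T;H^1)$. Letting
$\tau\downarrow0$ in the second expression in \eqref{eq.N}, we obtain
\begin{equation}\label{eq.last}
  \Big|\int_0^T\!\!\int_\Omega\Big(u\,\partial_t\zeta
   -\Delta u\,\dv\big(f_k(u)\D\zeta\big)+P_{f_k}(u)\Delta\zeta\Big)\dd x\dd t\Big|
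  \le C(T+1)k^{-1/4}.
\end{equation}
As $k\to\infty$, we have $f_k(u)\to\mob(u)$, $\D f_k(u)\to\mob'(u)\D u$ and
$P_{f_k}(u)\to P(u)$ almost everywhere. By \eqref{eq.mob} and \eqref{eq.fk},
\[
  f_k(u)^2\le C(1+u^2),\qquad|\D f_k(u)|^2\le C\,\frac{|\D u|^2}{e(u)},\qquad
  |P_{f_k}(u)|\le\Pi(u).
\]
These bounds are integrable on $(0,T)\times\Omega$ by (a), \eqref{eq.fisher} and
\eqref{eq.Pi}. By dominated convergence, $f_k(u)\to\mob(u)$ in $L^2(0,T;H^1)$ and
$P_{f_k}(u)\to P(u)$ in $L^2(0,T;L^1)$. Thus \eqref{eq.last} becomes
\eqref{eq.weak}, and Theorem \ref{thm.main} is proved. \qed

\appendix
\section{Two known lemmas}

Both proofs use the following classical fact. If
$v\in C^\infty(\overline\Omega)$ and $\nml\cdot\D v=0$ on $\partial\Omega$, then
differentiating this condition along the tangent vector $\D v$ gives
\begin{equation}\label{eq.bdry}
  \tfrac12\,\nml\cdot\D|\D v|^2=-\D v\cdot(\D\nml)\D v\le0
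  \qquad\text{on }\partial\Omega,
\end{equation}
because $\Omega$ is convex.

\begin{proof}[Proof of Lemma \ref{lem.LV}]
Replacing $u$ by $\SG_tu$ and using Fatou's lemma, we may assume that $u$ is
smooth and $0<u<M$ on $\overline\Omega$. Integration by parts and
\eqref{eq.bdry} give
\[
  \|\D^2u\|_2^2=\|\Delta u\|_2^2
   +\frac12\int_{\partial\Omega}\nml\cdot\D|\D u|^2\le\|\Delta u\|_2^2.
\]
Writing $\D u/u^2=-\D(1/u)$ and integrating by parts again, we find
\[
  \int_\Omega\frac{|\D u|^4}{u^2}\dd x
  =\int_\Omega\frac{|\D u|^2\Delta u+2\,\D u\cdot\D^2u\,\D u}{u}\dd x
  \le3\,\big\||\D u|^2/u\big\|_2\,\|\Delta u\|_2.
\]
The same holds for $M-u$ if $M<\infty$. It remains to note that
$1/\ell(z)\le1/z+1/(M-z)$ and $1/e\le1+1/\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.grad}]
We follow the semigroup interpolation argument of \cite[\S\S4.7, 5.5]{BGL}. Let
$v_t=\SG_t\phi$ and $\delta>0$. The function $q=(\delta+|\D v_t|^2)^{1/2}$ is a
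convex function of $\D v_t$, so $\partial_tq\le\Delta q$. By \eqref{eq.bdry},
$\nml\cdot\D q\le0$. The maximum principle gives, as $\delta\downarrow0$,
\begin{equation}\label{eq.commute}
  |\D v_h|\le\SG_{h-t}|\D v_t|\qquad\text{for }0<t<h.
\end{equation}
Letting $t\downarrow0$ and using Jensen's inequality, we get the first bound in
\eqref{eq.grad}.

Let $\Theta$ be smooth with $\Theta''>0$ on the range of $\phi$. By
\eqref{eq.commute} and the Cauchy-Schwarz inequality,
\[
  -\frac{\mathrm d}{\mathrm dt}\,\SG_{h-t}\Theta(v_t)
  =\SG_{h-t}\big(\Theta''(v_t)|\D v_t|^2\big)
  \ge\frac{|\D v_h|^2}{\SG_{h-t}\big(1/\Theta''(v_t)\big)}.
\]
We integrate over $t\in(0,h)$. The choice $\Theta(z)=z^2$ gives
$2h|\D v_h|^2\le\SG_h(\phi^2)$, and hence the second bound in \eqref{eq.grad}.
If $0<\phi\le A$, take $\Theta(z)=z\log(z/A)$. Then $\Theta(\phi)\le0$ and the
denominator equals $v_h$, so we obtain Hamilton's estimate \cite{Ham}
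\[
  h|\D v_h|^2\le v_h^2\log(A/v_h).
\]
Apply it with $h/2$ in place of $h$, with $\phi=\SG_{h/2}\rho$ and with
$A=Ch^{-d/2}$. On $\{\SG_h\rho\in K\}$ this gives
$|\D\SG_h\rho|^2\le C_Kh^{-1}(1+|\log h|)$, which implies \eqref{eq.hamilton}.
\end{proof}

\end{document}
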